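\documentclass[11pt]{article}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\SEQ}{\textnormal{\textsc{Seq}}}
\newcommand{\MSET}{\textnormal{\textsc{MSet}}}
\newcommand{\CYC}{\textnormal{\textsc{Cyc}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

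\begin{document}

\title{Exact-Size Sampling in Quasilinear Time\\ for Every Specifiable Combinatorial Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symbolic method builds combinatorial classes from sums, products, sequences, multisets, cycles, and recursion. We prove that every such class, labeled or unlabeled, has an exactly uniform sampler for objects of size $n$ that uses $O(n\log^4 n)$ bit operations in expectation, preprocessing included. The sampler is compiled from the specification and needs no oracle, real arithmetic, or asymptotic information. The best previous bound in this generality was quadratic. Our main tool is a bound on the rejection rates of Boltzmann samplers that has no analytic hypotheses: the generating function of every specifiable class is a finite sum of series, each of which produces any size in its support with inverse polynomial probability. We show that this makes the counting recurrences numerically stable under fast multiplication.
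\end{abstract}

\section{Introduction}

Many discrete structures in statistical physics and computer science are assembled from smaller pieces by a handful of rules. A configuration of an ideal Bose gas is a multiset of particles, an unordered tree is a root attached to a multiset of trees, and a functional graph is a multiset of cycles of trees. The \emph{symbolic method}~\cite{FS09} records these rules as a system of equations. A basic problem in random generation is to turn such a system into an algorithm that returns a uniformly random object of size $n$, ideally in about the time needed to write the object down. There are two general approaches, and neither was known to achieve this.

The first is \emph{Boltzmann sampling}~\cite{DFLS04,FFP07}. For a class with generating function $C(z)=\sum_n c_nz^n$, a Boltzmann sampler with parameter $\lambda$ returns an object whose size $U$ satisfies
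\[
 \P_\lambda(U=n)=\frac{c_n\lambda^n}{C(\lambda)},
\]
and which is uniform given its size. One trial takes linear time in a real-arithmetic model with an oracle for generating functions. To reach size exactly $n$, we must reject trials, and the rejection rate has been analyzed one family at a time. For trees the total cost is typically quadratic. Bernstein, Fahrbach, and Randall~\cite{BFR17} treated Bose--Einstein condensates, for which the usual transfer theorems fail. Using Dirichlet generating functions and a local limit theorem of Granovsky and Stark~\cite{GS12}, they obtained expected time $O(n^{13/8})$, and $O(n^{r+1+(r+3)/(2r+4)})$ for weighted partitions whose weights are given by a polynomial of degree $r$. They noted that many Boltzmann samplers lack a rigorous rejection bound, and they asked for an analysis in finite-precision arithmetic.

The second approach is the \emph{recursive method} of Nijenhuis and Wilf~\cite{NW78} and Flajolet, Zimmermann, and Van Cutsem~\cite{FZV94}. It tabulates the counting sequences and then builds an object from the top down. The table can be filled in a quasilinear number of arithmetic operations~\cite{vdH02,PSS12}, but for a class of exponential growth it occupies $\Omega(n^2)$ bits. Denise and Zimmermann~\cite{DZ99} showed that certified floating-point tables are enough for exact sampling. Their algorithm takes $O(n^{1+\varepsilon})$ expected time per sample after $O(n^{2+\varepsilon})$ preprocessing, with faster preprocessing for context-free classes. These two improvements do not combine directly. A floating-point Fourier transform makes errors on the scale of its largest entry, which destroys the smaller counts.

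Faster exact-size samplers are known for several families. These include conditioned Galton--Watson trees~\cite{Dev12}, integer partitions~\cite{AD16}, context-free structures~\cite{Spo21,BD26}, and enriched trees~\cite{PRS23}; see also the recent work on composition schemes~\cite{FP26}. Each relies on the particular asymptotic behavior of its family. In this paper we give one algorithm that is exact and runs in quasilinear time for every specification.

\subsection{Specifiable Classes}

A \emph{specification} is a finite and possibly recursive system of equations that defines classes from the neutral class $\cE$ and the atomic class $\cZ$ using
\[
 +,\qquad \times,\qquad \SEQ,\qquad \MSET,\qquad \CYC.
\]
The last three operators may carry a constraint $=k$, $\le k$, or $\ge k$ on the number of components. The objects of a class are those with finite derivations. We always assume that the specification is \emph{well founded}: every class has finitely many objects of each size, and no argument of $\SEQ$, $\MSET$, or $\CYC$ contains an object of size $0$. In a \emph{labeled} specification, the atoms carry distinct labels, $\times$ is the labeled product, and $\MSET$ is the set operator. A class is \emph{specifiable} if it occurs in a labeled or unlabeled specification. Some unlabeled examples follow.
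\begin{center}
\begin{tabular}{ll}
Bose--Einstein condensates & $\MSET(\MSET_{\ge1}(3\cZ))$\\
Multisets of integer partitions & $\MSET(\MSET_{\ge1}(\SEQ_{\ge1}(\cZ)))$\\
P\'olya trees & $\cT=\cZ\times\MSET(\cT)$\\
Functional graphs & $\MSET(\CYC(\cT))$\\
Series-parallel networks & $\cS=\SEQ_{\ge2}(\cZ+\cP)$, \ $\cP=\MSET_{\ge2}(\cZ+\cS)$
\end{tabular}
\end{center}

All the weighted partitions in~\cite{BFR17} are specifiable. Indeed, suppose there are $p(k)\ge1$ summands of size $k$, where $p$ is a polynomial. For large $k_0$ the forward differences $\Delta^jp(k_0)$ are nonnegative integers, and the summands of size at least $k_0$ form the class $\sum_j\Delta^jp(k_0)\,\cZ^{k_0+j}\times\SEQ(\cZ)^{j+1}$.

\subsection{Results}

We count bit operations on a machine with random access to memory and a source of fair coin flips. The specification is fixed, and implied constants may depend on it.

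\begin{theorem}\label{thm:sampling}
Every specifiable class has an algorithm that, given $n\ge2$, returns an exactly uniform object of size $n$, or reports that there is none, in $O(n\log^4n)$ expected bit operations. Each further independent sample takes $O(n\log^3n)$ expected bit operations. The algorithm can be constructed effectively from the specification.
\end{theorem}

This is optimal up to logarithmic factors for algorithms that write out all $n$ atoms. For classes of exponential growth, it is optimal in the same sense for every encoding of the output. To our knowledge, no subquadratic bound on the bit complexity was known in this generality. The theorem improves both running times in~\cite{BFR17} and removes the oracles and real arithmetic used there.

Although the algorithm rejects no objects, its analysis rests on the following bound for rejection rates.

\begin{theorem}\label{thm:rejection}
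The generating function of every specifiable class is a finite sum of series $F(z)=\sum_nf_nz^n$ with nonnegative coefficients and the following property. There is a constant $K$ such that, for each $n\ge2$ with $f_n>0$, some $\lambda>0$ inside the disk of convergence of $F$ satisfies
\[
 \frac{f_n\lambda^n}{F(\lambda)}\ge n^{-K}.
\]
If the class is $\SEQ(\cB)$, $\MSET(\cB)$, or $\CYC(\cB)$ for a specifiable class $\cB$, then its generating function itself has this property.
\end{theorem}

Thus, Boltzmann sampling for weighted partitions needs only polynomially many trials whenever the summands are specifiable. This covers multisets of integer partitions, whose Dirichlet series converges nowhere. Some decomposition is necessary in general, since odd sizes in $\SEQ(2\cZ^2)+\cZ\times\SEQ(\cZ^2)$ have exponentially small probability for every $\lambda$. The bound also tolerates rounding. Because $F$ is increasing, replacing $\lambda$ by any number in $[(1-1/n)\lambda,\lambda]$ loses a factor of at most $4$.

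The two theorems are connected by an algorithm for approximate counting whose running time is quasilinear in the length of its output.

\begin{theorem}\label{thm:counting}
For every specifiable class and all integers $n\ge2$ and $b\ge\log_2n$, the coefficients $c_1,\dots,c_n$ of its generating function can be computed deterministically, each with relative error at most $2^{-b}$, in $O(nb\log^3(nb))$ bit operations.
\end{theorem}

\subsection{Techniques}

Convolving arbitrary nonnegative sequences with small relative error is at least as hard as $(\max,+)$-convolution, for which no quasilinear algorithm is known. Feng and Jin~\cite{FJ25} discuss this obstacle in the context of counting knapsack solutions. However, van der Hoeven~\cite{vdH08} showed how to multiply polynomials quickly with errors that are small compared to the Newton polygon of the product, that is, its least log-concave majorant. A coefficient is close to this majorant when some Boltzmann distribution gives its index a large probability. A rejection rate of $n^K$ therefore translates into only $O(K\log n)$ extra bits of precision. This is why any polynomial bound suffices, and why the exponent in Theorem~\ref{thm:sampling} does not depend on the class.

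Our main contribution is to show that the counting recurrences of every specification can be rearranged so that each product is log-concave up to polynomial factors. We do this without finding the asymptotics of the class, which can involve nested essential singularities and natural boundaries. For multisets, we use the Stein identity for compound Poisson distributions~\cite{BCL92} to find a likely size from which one likely jump crosses the target. We then shorten the jump so that it lands on the target. For recursive classes, the required bound is either inherited from a simpler class or follows from a square-root singularity. Sums need not preserve approximate log-concavity, so we keep their terms separate.

The remaining ingredients are known. We schedule products online as in~\cite{FS74,vdH02} and recover exact uniformity from approximate tables as in~\cite{DZ99}. We prove the version of van der Hoeven's multiplication that we need, using a covering argument of the kind Bringmann and Cassis~\cite{BC23} developed for nearly convex $(\min,+)$-convolution.

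\section{Preliminaries}

We first put specifications in a normal form and translate them into recurrences. Then we state the one result from singularity analysis that we use.

All series have nonnegative coefficients. We write $f_n=[z^n]F$, and similarly for other letters. The \emph{support} of $F$ is $\{n:f_n>0\}$. Inequalities between series are coefficientwise, and $O(\log n)$ stands for $O(\log(n+2))$.

\subsection{Symbolic Method}

For an unlabeled class, $c_n$ is the number of objects of size $n$. For a labeled class, it is this number divided by $n!$. Let $\Omega$ be a set of positive integers. The multisets and cycles of objects from $\cA$ whose number of components lies in $\Omega$ have generating functions~\cite{FS09}
\begin{equation}\label{eq:polya}
 M_\Omega=\sum_{m\in\Omega}[t^m]\exp\Big(\sum_j\frac{t^jA(z^j)}{j}\Big),
 \qquad
 N_\Omega=\sum_j\frac{\varphi(j)}{j}\sum_{m:\,mj\in\Omega}\frac{A(z^j)^m}{m},
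\end{equation}
where $\varphi$ is Euler's totient function. Here $j$ ranges over all positive integers in the unlabeled case and takes only the value $1$ in the labeled case. We keep this convention in formulas derived from~\eqref{eq:polya}.

\begin{definition}
A specification is \emph{reduced} if all of its classes are nonempty and every right-hand side has one of the forms
\[
 \cZ,\qquad\cA+\cB,\qquad\cA\times\cB,\qquad\MSET_\Omega(\cA),\qquad\CYC_\Omega(\cA),
\]
where $\Omega=\{k\}$ or $\Omega=\{k,k+1,\dots\}$ for some $k\ge2$.
\end{definition}

It suffices to consider reduced specifications. To obtain one, name every subexpression and remove the finitely many objects of size $0$, using the rule
\[
 (\cA\times\cB)^+=a_0\cB^++b_0\cA^++\cA^+\times\cB^+
\]
for the objects of positive size. Express sequences using $\cS=\cA+\cA\times\cS$, split off the multisets and cycles with one component, and write the constraints $\le k$ as sums. Finally, delete empty classes and equations that only rename a class. These steps are effective, and an object can be translated back in one traversal.

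The \emph{dependency graph} has an edge from each class to each of its arguments. No cycle in this graph consists only of sums, since it would produce infinitely many objects of one size. An object of size $n$ is therefore represented by a plane tree with $O(n)$ nodes of finitely many types. It follows that $c_n\le e^{O(n)}$, so all of our generating functions have positive radius of convergence.

\subsection{Recursive Method}

Let $\Theta=z\,\mathrm{d}/\mathrm{d}z$ be the pointing operator, which multiplies the $n$th coefficient by $n$.

\begin{definition}
A \emph{program} is a finite system of equations that defines nonzero series with zero constant terms. Each equation has one of the forms
\[
 F=z,\qquad F=G+H,\qquad F=\Theta^{\pm1}G,\qquad F=GH,\qquad F=\sum_{j\in J}w(j)G(z^j).
\]
We call the last two forms \emph{products} and \emph{repetitions}. In a repetition, $w$ is $1$ or $\varphi$, and $J$ is $\{j_0\}$ or $\{j_0,j_0+1,\dots\}$ for some $j_0\ge2$. Every cycle of dependencies must contain a product or a repetition.
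\end{definition}

The $n$th coefficient of a product or repetition depends only on coefficients of smaller index. Hence a program can be evaluated one index at a time.

\begin{lemma}\label{lem:unfold}
In a program with $\kappa$ equations, expanding $f_n$ completely expresses it as a sum of positive terms indexed by trees with at most $2\kappa n$ nodes. If $f_n>0$, then $|\log f_n|=O(n\log n)$.
\end{lemma}

\begin{proof}
Each node selects one term from the equation for one coefficient. By induction, at most $2n-1$ nodes are leaves, products, or repetitions. Every other node lies on a chain of at most $\kappa$ nodes that ends at one of these. Each node has at most $n+1$ choices and contributes a factor between $1/n$ and $n$.
\end{proof}

To turn a reduced specification into a program, let $\Omega-j=\{m\ge1:m+j\in\Omega\}$ and $\Omega/j=\{m\ge1:mj\in\Omega\}$. Applying $\Theta$ to~\eqref{eq:polya} gives
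\begin{align}
 \Theta M_\Omega&=\sum_j(\Theta A)(z^j)\,\big(\mathbf 1_{j\in\Omega}+M_{\Omega-j}\big),\label{eq:mset}\\
 \Theta N_\Omega&=\sum_j\varphi(j)\,W_{\Omega/j}(z^j),
 \qquad\text{where } W_{\Omega'}=\Theta A\cdot\sum_{m\in\Omega'}A^{m-1}.\label{eq:cyc}
\end{align}
For $j>k$, the sets $\Omega-j$ and $\Omega/j$ and the indicator do not depend on $j$, so these terms can be collected using a repetition. We omit zero terms, distribute over the parentheses in~\eqref{eq:mset}, and use~\eqref{eq:mset} again to define the finitely many series $M_{\Omega-j}$. For cycles we add the following equations, with $m\le k$:
\begin{equation}\label{eq:W}
 W_{\{1\}}=\Theta A,\quad W_{\{m\}}=W_{\{m-1\}}A,\quad
 W_{\ge m}=W_{\{m\}}+W_{\{m\}}S,\quad S=A+AS.
\end{equation}
The last two are used only when $\Omega$ is infinite. We call the resulting equations the \emph{block} of $M_\Omega$ or $N_\Omega$.

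The blocks, together with the atoms, sums, and products of the specification, form its \emph{canonical program}. Every cycle inside a block contains a product. Since $k\ge2$, every path from $M_\Omega$ or $N_\Omega$ to $A$ through its block contains a product or a repetition. Thus the condition on cycles holds.

\subsection{Square-Root Singularities}

The following is the classical implicit-function schema~\cite[Section VII.4]{FS09}, in the form of Bell, Burris, and Yeats that allows periodic coefficients.

\begin{theorem}[{\cite{BBY06}}]\label{thm:sqrt}
Let $Y$ be a series with $Y(0)=0$, radius of convergence $\rho\in(0,\infty)$, and $Y(\rho)<\infty$. Suppose that $Y=\Psi(z,Y)$, where $\Psi(z,y)$ has nonnegative coefficients, has no constant or linear terms, depends on $z$, and is nonlinear in $y$. If $\Psi(\rho+\varepsilon,Y(\rho)+\varepsilon)<\infty$ for some $\varepsilon>0$, then there is a constant $c>0$ such that $y_n\sim c\rho^{-n}n^{-3/2}$ as $n\to\infty$ in some residue class.
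\end{theorem}

\section{Sampling Specifiable Classes}

Algorithm~\ref{alg:main} is our sampler for a class with generating function $C$. It fills a table of approximate coefficients and then runs the recursive method on the canonical program. Inside a block, a call returns a list of objects from $\cA$ and a product concatenates lists. At the top of the block, the list is read as a multiset or a cycle.

\begin{algorithm}[H]
\caption{Exact-size sampler.}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{RandomObject}{$n$}
 \State $\textsc{Tabulate}(n,\lceil9\log_2n\rceil)$, and stop if $c_n=0$
 \State $\gamma\gets\textsc{Draw}(C,n)$
 \State In the labeled case, label the atoms of $\gamma$ by a uniform permutation
 \State \textbf{return} $\gamma$
\EndProcedure
\Procedure{Draw}{$F,m$}
 \State \textbf{case} $F=z$: \textbf{return} an atom
 \State \textbf{case} $F=\Theta^{\pm1}G$: \textbf{return} $\textsc{Draw}(G,m)$
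 \State \textbf{case} $F=G+H$: \textbf{return} $\textsc{Draw}(G,m)$ with probability $g_m/f_m$, else $\textsc{Draw}(H,m)$
 \State \textbf{case} $F=GH$: choose $i$ with probability $g_ih_{m-i}/f_m$
 \State \qquad\textbf{return} $(\textsc{Draw}(G,i),\textsc{Draw}(H,m-i))$
 \State \textbf{case} $F=\sum_{j\in J}w(j)G(z^j)$: choose $j\in J$ dividing $m$ with probability $w(j)g_{m/j}/f_m$
 \State \qquad\textbf{return} $j$ copies of one call to $\textsc{Draw}(G,m/j)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Each choice compares a uniform number in $[0,1]$ with successive cumulative probabilities. We inspect the candidates in the order $i=1,m-1,2,m-2,\dots$ for a product and in increasing order for a repetition. The next statement is classical, and we include its proof for completeness.

\begin{proposition}[{\cite{NW78,FZV94}}]\label{prop:draw}
If all choices use exact probabilities, Algorithm~\ref{alg:main} returns a uniform object of size $n$. It makes $O(n)$ choices, and it inspects $O(n\log n)$ candidates and copies $O(n\log n)$ nodes in total.
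\end{proposition}

\begin{proof}
We prove uniformity by induction in the order of evaluation, for the classes and for the series $M_{\Omega-j}$. Sums and products are immediate. For an unlabeled multiset of size $m$, equation~\eqref{eq:mset} selects a triple $(j,\alpha,\mu')$ with weight $|\alpha|$ and adds $j$ copies of the object $\alpha$ to the multiset $\mu'$. A multiset $\mu$ arises once for each distinct $\alpha\in\mu$ and each $j$ up to the multiplicity of $\alpha$. Its total weight is therefore $m$.

For an unlabeled cycle, equation~\eqref{eq:cyc} selects $j$ and a sequence $u$ with weight $\varphi(j)|u_1|$ and closes up $j$ copies of $u$. A cycle whose rotation group has order $q$ arises once for every $j\mid q$ and every distinct rotation. The first components of the distinct rotations have total size $m/q$, so the total weight is $\sum_{j\mid q}\varphi(j)m/q=m$. In the labeled case, the final permutation splits the labels uniformly at each product. Equations~\eqref{eq:mset} and~\eqref{eq:cyc} then describe objects with one marked atom, and every object has $m$ markings.

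Lemma~\ref{lem:unfold} bounds the number of choices. The work $T(m)$ is at most $T(i)+T(m-i)+O(\min(i,m-i))$ at a product and at most $T(m/j)+O(m)$ at a repetition. Chains of other calls have bounded length, so $T(n)=O(n\log n)$.
\end{proof}

It remains to fill the table quickly. We do this with a larger program whose products have the following property.

\begin{definition}\label{def:smooth}
A nonzero series $F$ is \emph{smooth} if it is a monomial, or if both of the following hold.
\begin{enumerate}
\item[(i)] Its support consists of all but finitely many nonnegative integers in one residue class.
\item[(ii)] There is a concave function $\ell:\Z_{\ge0}\to\R$ with $|\ell(n+1)-\ell(n)|=O(\log n)$ such that $\log f_n=\ell(n)+O(\log n)$ on the support.
\end{enumerate}
We call $\ell$ a \emph{profile} of $F$, and we give monomials the profile $0$. A program is \emph{stable} if every series defined by a product equation is smooth.
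\end{definition}

\begin{proposition}\label{prop:structure}
From a reduced specification, one can effectively construct a stable program that computes every series of its canonical program. Moreover, the generating function of each class is a finite sum of smooth series.
\end{proposition}

We prove this in Sections~\ref{sec:smooth}--\ref{sec:stable}. The products of the stable program are evaluated with the following subroutine, which we analyze in Section~\ref{sec:mult}.

\begin{lemma}\label{lem:mult}
Let $s$ be a power of two and let $P\ge\log_2(4s)$ be an integer. Let $(a_i)_{0\le i<s}$ and $(b_j)_{0\le j<s}$ be nonnegative floating-point numbers with $O(P)$-bit mantissas and exponents, and let $c_k=\sum_{i+j=k}a_ib_j$. In $O(sP\log^2(sP))$ bit operations, we can compute numbers $\tilde c_k,e_k\ge0$ such that:
\begin{enumerate}
\item[(a)] $|\tilde c_k-c_k|\le e_k$, and $\tilde c_k=e_k=0$ whenever $c_k=0$;
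\item[(b)] $e_k\le2^{u(k)-P}$ for every concave function $u$ that satisfies $c_i\le2^{u(i)}$ for all $i$.
\end{enumerate}
\end{lemma}

In a recursive program, the factors of a product are not known in advance. Following~\cite{FS74,vdH02}, we partition the pairs of positive integers into \emph{tiles}. For each $s=1,2,4,\dots$, these are the squares $[s,2s)\times[ts,(t+1)s)$ with $t\ge1$ and their mirror images with $t\ge2$. They cover exactly the pairs whose minimum lies in $[s,2s)$. Such a tile uses only indices below $m=(t+1)s$ and contributes only to indices at least $m$. We say that it \emph{starts} at $m$.

\begin{algorithm}[H]
\caption{Certified evaluation of a program with $\kappa$ equations.}\label{alg:table}
\begin{algorithmic}[1]
\Procedure{Tabulate}{$n,b$}
 \State $\eta\gets2^{-b}/(8\kappa n)$ and $P\gets\lceil\log_2(n/\eta)\rceil+10$
 \State Clear all values $\tilde f_k$ and error bounds $e^F_k$, and use $P$-bit mantissas\label{line:start}
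 \For{$m=1$ \textbf{to} $n$}
  \For{each product $F=GH$}
   \For{each tile $I\times J$ that starts at $m$}
    \State Apply Lemma~\ref{lem:mult} to $(\tilde g_i)_{i\in I}$ and $(\tilde h_j)_{j\in J}$
    \State Add each $\tilde c_k$ to $\tilde f_{m+k}$ and each $e_k$ to $e^F_{m+k}$, rounding the latter sum up
   \EndFor
   \If{$e^F_m>\eta\tilde f_m/4$} double $P$ and go to line~\ref{line:start}\label{line:test}
   \EndIf
  \EndFor
  \State Evaluate the other equations at index $m$ in dependency order
 \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Smooth Series}\label{sec:smooth}

Write $F\preceq G$ if there are constants $d,K\ge0$ such that $f_n\le(n+2)^Kg_{n+d}$ for all $n$, and write $F\asymp G$ if $F\preceq G\preceq F$. The relation $\preceq$ is transitive. We have $G\preceq GH$ whenever $H\ne0$, and $\Theta G\asymp G$ whenever $G(0)=0$.

\begin{lemma}\label{lem:closure}
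If $G$ is smooth and not a monomial, then every $F\asymp G$ is smooth. If $F$ and $G$ are smooth with zero constant terms, then so are $FG$, $\Theta^{\pm1}F$, and $F(z^j)$.
\end{lemma}

\begin{proof}
If $F\asymp G$, the support of $F$ contains one translate of the support of $G$ and is contained in another. This gives~(i). A bounded shift changes a profile by $O(\log n)$, so a profile of $G$ is also a profile of $F$.

The operators $\Theta^{\pm1}$ preserve a profile $\ell$. For $F(z^j)$ we use $\ell(n/j)$, with $\ell$ interpolated linearly. Products with a monomial are covered by the first claim or are themselves monomials.

Now let $F$ and $G$ have profiles $\ell_F$ and $\ell_G$ and be supported on the residue classes $r\bmod p$ and $r'\bmod p'$. The function
\[
 \ell(n)=\max_{0\le i\le n}\big(\ell_F(i)+\ell_G(n-i)\big)
\]
is obtained by merging the increments of $\ell_F$ and $\ell_G$ in nonincreasing order. It is therefore concave with increments $O(\log n)$, and $\log[z^n]FG\le\ell(n)+O(\log n)$. The support of $FG$ lies in the class $r+r'$ modulo $\gcd(p,p')$. For large $n$ in this class, the Chinese remainder theorem shows that every $i\in[0,n]$ is within $O(1)$ of an index $i'$ with $f_{i'}g_{n-i'}>0$. Taking $i$ to be the maximizer gives $\log(f_{i'}g_{n-i'})\ge\ell(n)-O(\log n)$.
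\end{proof}

To find a profile, it is enough to check concavity at midpoints. The proof adapts an argument of Ng and Nikodem~\cite{NN93} to an error that grows.

\begin{lemma}\label{lem:midpoint}
Suppose $v:\Z_{\ge0}\to\R$ satisfies $v(x-s)+v(x+s)\le2v(x)+2K\log(x+2)$ for all $0\le s\le x$. Then $v(x)=\ell(x)+O(\log x)$ for some concave function $\ell$.
\end{lemma}

\begin{proof}
Fix $x_0<x_1$. On $[x_0,x_1]$, let $\delta$ be the chord of $v$ through the endpoints minus $v$ itself. Given $x$ in this interval, reflect the nearer endpoint through $x$ to get a point $x'\in[x_0,x_1]$ with $x'\le2x$. Since $\delta$ vanishes at the endpoints, $\delta(x)\le K\log(x+2)+\delta(x')/2$. The function $\delta$ is bounded on the interval, so iterating gives
\[
 \delta(x)\le K\sum_{i\ge0}2^{-i}\log(2^ix+2)=O(\log x),
\]
uniformly in $x_0$ and $x_1$. Take $\ell$ to be the least concave majorant of $v$, which is the supremum of its chords.
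\end{proof}

\subsection{Rejection Rates for Multisets}

The next lemma takes the place of a local limit theorem.

\begin{lemma}\label{lem:mset}
Let $\cA$ be a nonempty class with $a_0=0$ whose generating function is a finite sum of smooth series. Then $M_{\ge1}$ and $1+M_{\ge1}$ are smooth.
\end{lemma}

\begin{proof}
Let $Q=\sum_jA(z^j)/j$ and $G=\exp(Q)=1+M_{\ge1}$. The support of $G$ consists of the sums of elements of the support of $A$. Let $p$ be the greatest common divisor of these elements, and fix an integer $D$ such that every multiple of $p$ that is at least $D$ is such a sum.

Let $n$ be a large multiple of $p$ and put $t=n-D$. For $\lambda>0$, let $X_1,\dots,X_{2n}$ be independent Poisson variables with means $\nu_k=q_k\lambda^k$, and let $U=\sum_kkX_k$. For $m\le2n$, the probability $\P(U=m)$ is proportional to $g_m\lambda^m$. By continuity, we can choose $\lambda$ so that $\P(U\le t)=1/2$. We claim that
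\begin{equation}\label{eq:hit}
 \P(U=n)\ge n^{-O(1)}.
\end{equation}

Our choice of $\lambda$ has two immediate consequences. First, $\sum_k\nu_k\ge\P(U>0)\ge1/2$. Since $Q(0)=0$ and $Q$ has positive radius of convergence, $\lambda$ is bounded below by a positive constant. Second, $\P(X_k\le t)\ge1/2$, so Chebyshev's inequality gives $\nu_k=O(n)$ for every $k$.

Differentiating the probability generating function of $U$ gives, for all $m$,
\begin{equation}\label{eq:stein}
 m\,\P(U=m)=\sum_{k\le2n}k\nu_k\,\P(U=m-k).
\end{equation}
Sum this over $m>t$ and subtract $\E[U]\,\P(U>t)=\sum_kk\nu_k\P(U>t)$. We obtain
\[
 \sum_{k\le2n}k\nu_k\,\P(t-k<U\le t)
 =\frac14\big(\E[U\mid U>t]-\E[U\mid U\le t]\big)\ge\frac14.
\]
Hence there are $k\le2n$ and $m\in(t-k,t]$ with $\nu_k\P(U=m)\ge n^{-O(1)}$. Since $\nu_k=O(n)$, both factors are at least $n^{-O(1)}$.

Call a positive integer $x\le2n$ \emph{likely} if $\nu_x\ge n^{-O(1)}$. Equation~\eqref{eq:stein} implies that $\P(U=m'+x)\ge\nu_x\P(U=m')/n$ whenever $m'+x\le n$. To prove~\eqref{eq:hit}, it therefore suffices to write $n-m$ as a sum of $O(1)$ likely integers.

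By the definition of $Q$, there is a factorization $k=jd$ with $a_d\lambda^{jd}\ge n^{-O(1)}$, where $j=1$ in the labeled case. We then have $a_d\lambda^{id}\ge n^{-O(1)}$ for all $1\le i\le j$. This is clear if $j=1$ or $\lambda\le1$, and otherwise it holds because $a_d$ is a positive integer. Thus $d,2d,\dots,jd$ are likely. Since $0\le t-m<jd$, we can write
\[
 t-m=id+x,\qquad 0\le i<j,\quad 0\le x<d.
\]

Some smooth summand $B$ of $A$ satisfies $b_d\lambda^d\ge n^{-O(1)}$. If $B$ is a monomial, then $x<d=O(1)$, and we set $x'=0$. Otherwise, let $\ell$ be a profile of $B$. The concave function $\ell(y)+y\log\lambda$ is at least $-O(\log n)$ at $y=0$ and at $y=d$, and hence on all of $[0,d]$. It follows that every element of the support of $B$ in $[1,d]$ is likely. Let $x'$ be the largest of them that is at most $x$, or $0$ if there is none. The support has bounded gaps, so $0\le x-x'=O(1)$ in both cases. Now
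\[
 n-m=id+x'+(D+x-x').
\]
The first two terms are zero or likely. The numbers $n$, $m$, $d$, and $x'$ are multiples of $p$, so the last term is a bounded multiple of $p$ that is at least $D$. It is thus a sum of $O(1)$ bounded elements of the support of $A$. These are likely because $\lambda$ is bounded below. This proves~\eqref{eq:hit}.

For $0\le s\le n$, we conclude that
\[
 \frac{g_{n-s}g_{n+s}}{g_n^2}=\frac{\P(U=n-s)\,\P(U=n+s)}{\P(U=n)^2}\le n^{O(1)}.
\]
Apply Lemma~\ref{lem:midpoint} to $v(x)=\log g_{n_0+px}$, where $n_0$ is a large multiple of $p$. After rescaling, interpolating, and extending linearly to the left, we get a concave function $\ell_G$ with $\log g_n=\ell_G(n)+O(\log n)$ on the support. Concavity bounds its increments from above by a constant. Since $g_n\ge1/n!$ on the support, we have $\ell_G(n)\ge-O(n\log n)$ for all $n$, and so
\[
 \ell_G(n+1)-\ell_G(n)\ge\frac{\ell_G(2n+1)-\ell_G(n)}{n+1}\ge-O(\log n).
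\]
Therefore $G$ and $G-1$ are smooth.
\end{proof}

\subsection{Sequences and Recursive Classes}

For sequences and trees, two objects can be joined into a larger one. This leads to a linear profile.

\begin{lemma}\label{lem:super}
Let $Y\ne0$ have $Y(0)=0$ and radius of convergence $\rho>0$. Suppose there are constants $K>0$ and $d\ge0$ with $y_iy_j\le Ky_{i+j+d}$ for all $i,j$. Then $\rho<\infty$, and $Y$ is smooth under either of the following conditions:
\begin{enumerate}
\item[(a)] $y_n\ge n^{-O(1)}\rho^{-n}$ for all large $n$ in some residue class;
\item[(b)] $B\preceq Y$, where $B$ is a finite sum of smooth series and has radius of convergence $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $u_n=y_{n-d}/K$ satisfies $u_iu_j\le u_{i+j}$. Hence $u_n^r\le u_{rn}$ for all $r$, which gives $\rho<\infty$ and $y_n=O(\rho^{-n})$. The support of $u$ is closed under addition, so it consists of all but finitely many positive multiples of some $p$. This proves condition~(i) of Definition~\ref{def:smooth}.

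Assume (a), and let $n$ be large and in the support of $Y$. Choose an index $i$ satisfying the bound in (a) so that $j=n-i-d$ lies between two sufficiently large constants. Since $n\equiv i\equiv-d\pmod p$, we have $j\equiv-d\pmod p$ and $y_j>0$. Thus $y_n\ge y_iy_j/K\ge n^{-O(1)}\rho^{-n}$, and $-n\log\rho$ is a profile.

Assume (b). Some smooth summand of $B$ has radius of convergence $\rho$. The increments of its profile $\ell$ decrease to $-\log\rho$, so $\ell(n)\ge\ell(0)-n\log\rho$. This implies (a).
\end{proof}

\begin{lemma}\label{lem:seq}
If $A\ne0$ is a finite sum of smooth series and $A(0)=0$, then $S=A/(1-A)$, $AS$, and $1+S$ are smooth.
\end{lemma}

\begin{proof}
The radius of convergence $\rho$ of $S$ is positive, and concatenation gives $s_is_j\le s_{i+j}$. Since $A\le S$, the radius of $A$ is at least $\rho$. If it equals $\rho$, then Lemma~\ref{lem:super}(b) applies. Otherwise $A(\rho)=1$ and $A'(\rho)<\infty$. The renewal theorem then shows that $s_n\rho^n$ has a positive limit along the multiples of the greatest common divisor $p$ of the support of $A$, and Lemma~\ref{lem:super}(a) applies. Finally, $S\preceq AS\le S$, and the support of $1+S$ still lies in $p\Z$.
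\end{proof}

Consider a strongly connected component of the dependency graph that contains a cycle. We call it \emph{nonlinear} if one of its equations is a multiset, a cycle construction, or a product with both factors in the component. Otherwise we call it \emph{linear}. The \emph{inputs} of a component are the arguments of its equations that lie outside it.

\begin{lemma}\label{lem:nonlinear}
Suppose that every input of a nonlinear component is a finite sum of smooth series. Then the generating functions in the component are smooth, are not monomials, and are equivalent under $\asymp$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_r$ be these generating functions, ordered so that the equation for $Y_1$ is one that makes the component nonlinear. By~\eqref{eq:polya}, both $M_\Omega$ and $N_\Omega$ are at least $A^k/k!$. Since all classes are nonempty, every edge from $F$ to $G$ in the dependency graph gives $z^dG\le KF$ for some constants $d$ and $K$. Thus all the $Y_i$ are equivalent and have a common radius of convergence $\rho>0$, and every input $B$ satisfies $B\preceq Y_1$. The equation for $Y_1$ and strong connectivity also give
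\begin{equation}\label{eq:square}
 z^dY_1^2\le KY_1
\end{equation}
for suitable constants. So $Y_1$ has infinite support and satisfies the hypothesis of Lemma~\ref{lem:super}. By Lemma~\ref{lem:closure}, it suffices to verify (a) or (b) for $Y_1$. If some input has radius $\rho$, then (b) holds. We assume from now on that all inputs have larger radius, and we prove (a) by eliminating variables as in~\cite{Drm97}.

Inequality~\eqref{eq:square} gives $Y_1(x)\le Kx^{-d}$ for $0<x<\rho$, so every $\tau_i=Y_i(\rho)$ is finite. In the unlabeled case this forces $\rho<1$, since $Y_1$ has infinitely many positive integer coefficients. Write the equations of the component as $\mathbf Y=\Phi(z,\mathbf Y)$, treating the inputs and all terms $Y_i(z^j)$ with $j\ge2$ as fixed series in $z$. Then $\Phi$ has nonnegative coefficients.

We check that $\Phi$ converges in a neighborhood of $(\rho,\boldsymbol\tau)$. The terms with $j\ge2$ occur only in the unlabeled case. They converge for $0\le z<\sqrt\rho$ and decay geometrically in $j$ there, and $\sqrt\rho>\rho$. This settles every equation except a cycle construction with infinite $\Omega$. For that equation, finiteness of $N_\Omega(\rho)\ge\sum_{m\ge k}A(\rho)^m/m$ implies $A(\rho)<1$, which gives convergence as well.

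Let $J(x)$ be the Jacobian of $\Phi$ with respect to $\mathbf y$ at $(x,\mathbf Y(x))$. For $0<x<\rho$, differentiation gives $\mathbf Y'(x)\ge J(x)\mathbf Y'(x)$ with $\mathbf Y'(x)>0$. So $J(x)$ has spectral radius at most $1$, and by continuity so does $J(\rho)$. This matrix is irreducible. By the Perron--Frobenius theorem, deleting its first row and column leaves a matrix $J_*$ of spectral radius less than $1$.

We use a star to denote deletion of the first coordinate. The vector $\mathbf v=(I-J_*)^{-1}\mathbf 1$ is positive and satisfies $J_*\mathbf v<\mathbf v$. Choosing first $\delta>0$ and then $\varepsilon>0$ small enough, we stay in the domain of convergence of $\Phi$ and obtain
\begin{equation}\label{eq:barrier}
 \Phi_*(\rho+\varepsilon,\tau_1+\varepsilon,\boldsymbol\tau_*+\delta\mathbf v)<\boldsymbol\tau_*+\delta\mathbf v.
\end{equation}
Iterate $\mathbf H\mapsto\Phi_*(z,y,\mathbf H)$ starting from $\mathbf H=0$. The iterates increase coefficientwise, and by~\eqref{eq:barrier} their values at $(\rho+\varepsilon,\tau_1+\varepsilon)$ are at most $\boldsymbol\tau_*+\delta\mathbf v$. They converge to a fixed point $\mathbf H(z,y)$ that obeys the same bound.

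Both $\mathbf H(z,Y_1)$ and $\mathbf Y_*$ solve $\mathbf X=\Phi_*(z,Y_1,\mathbf X)$ with zero constant terms. This system determines its coefficients one at a time, because no cycle consists only of sums. Therefore $\mathbf H(z,Y_1)=\mathbf Y_*$, and
\[
 Y_1=\Psi(z,Y_1),\qquad\text{where }\Psi(z,y)=\Phi_1(z,y,\mathbf H(z,y)).
\]
The series $\Psi$ converges at $(\rho+\varepsilon,\tau_1+\varepsilon)$. Like $\Phi_1$, it has no constant or linear terms. The lowest term of $Y_1$ must then come from $\Psi(z,0)$, so $\Psi$ depends on $z$. By strong connectivity, every coordinate of $\mathbf H$ depends on $y$, so $\Psi$ is nonlinear in $y$. Theorem~\ref{thm:sqrt} now gives~(a).
\end{proof}

\subsection{Constructing a Stable Program}\label{sec:stable}

We first compare the auxiliary products in a block with its argument and its result.

\begin{lemma}\label{lem:block}
Let $F$ be $M_\Omega$ or $N_\Omega$. Every product $R$ in its block satisfies $A\preceq R\preceq F$. If $\Omega$ is infinite, then $N_\Omega\asymp S=A/(1-A)$, and in the multiset case $R\asymp M_\Omega\asymp M_{\ge1}$.
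\end{lemma}

\begin{proof}
In a multiset block, $R$ has a factor $M_{\Omega''}$ and is a summand of $\Theta M_{\Omega'}$, where $\Omega'$ and $\Omega''$ are nonempty sets of the form $\Omega-i$ with $i\ge0$. The term $j=1$ in~\eqref{eq:mset} gives $M_{\Omega-i-1}\preceq M_{\Omega-i}$. Also, $M_{\Omega''}\ge A^m/m!$ for $m\in\Omega''$. Hence
\[
 A\preceq M_{\Omega''}\preceq R\preceq M_{\Omega'}\preceq M_\Omega.
\]
If $\Omega$ is infinite, then $M_{\ge1}\preceq M_{\Omega-i}\le M_{\ge1}$ for every $i$, which gives the last claim.

In a cycle block, the products are those in~\eqref{eq:W}. We have $W_{\{m\}}=\Theta(A^m)/m$ and $A\preceq A^m\preceq A^k\preceq N_\Omega$. Suppose that $\Omega$ is infinite. Since $A^mS\le S$, the products $W_{\{m\}}S$ and $AS$ are equivalent to $S$, and $S\ge A$. Every cycle is obtained by closing up a sequence, so $N_\Omega\le S$. Conversely, $\Theta N_\Omega\ge W_\Omega\ge A^{k-1}S$.
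\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Call a series \emph{tame} if it is a finite, possibly empty, sum of smooth series that each occur in a stable program. A disjoint union of stable programs is stable, and adding equations other than products preserves stability. In particular, every nonzero tame series occurs in a stable program.

By Lemma~\ref{lem:closure}, tame series are closed under sums, products, $\Theta^{\pm1}$, and $z\mapsto z^j$. For a product, we expand both factors and add one product equation for each pair of smooth summands. They are also closed under $A\mapsto A/(1-A)$, by Lemma~\ref{lem:seq} and the equation $S=A+AS$.

We process the strongly connected components of the dependency graph, inputs first. At each step, we show that the classes of the component are tame and that all series in their blocks occur in a stable program.

Suppose first that the component contains no cycle, so that it is a single class with tame arguments. Atoms, sums, products, and blocks with finite $\Omega$ use only the operations above. For $N_\Omega$ with infinite $\Omega$, all series in~\eqref{eq:W} are tame and the remaining equations are not products. The result is smooth because $N_\Omega\asymp S$. For $M_\Omega$ with infinite $\Omega$, Lemmas~\ref{lem:closure}, \ref{lem:mset}, and~\ref{lem:block} show that $M_\Omega$ and every product in its block are smooth. We add this block unchanged.

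Suppose next that the component is linear. It has no blocks, and its equations have the form $\mathbf Y=L\mathbf Y+R\mathbf Y+\mathbf B$. Here the matrix $R$ and the vector $\mathbf B$ have tame entries, and the nonnegative integer matrix $L$ records the sums. Since no cycle consists only of sums, $L$ is nilpotent. After moving $L\mathbf Y$ to the left and multiplying by $(I-L)^{-1}=\sum_iL^i$, we may assume that $L=0$. Then
\[
 Y_1=\Big(1+\frac{R_{11}}{1-R_{11}}\Big)\Big(B_1+\sum_{i>1}R_{1i}Y_i\Big).
\]
Substituting this into the other equations leaves a smaller system of the same form. By induction, every $Y_i$ is tame.

Finally, suppose that the component is nonlinear. Its classes are smooth and equivalent by Lemma~\ref{lem:nonlinear}. The argument and the result of each of its blocks both lie in the component, so Lemmas~\ref{lem:closure} and~\ref{lem:block} show that every product in these blocks is smooth. We add this part of the canonical program unchanged.

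Each step depends only on the form of the equations. In particular, we never have to decide which case of Lemma~\ref{lem:super} holds. The construction is therefore effective.
\end{proof}

\subsection{Proving the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rejection}]
By Proposition~\ref{prop:structure}, the generating function is a finite sum of smooth series, where the objects of size $0$ contribute a monomial. For $\SEQ(\cB)$ and $\MSET(\cB)$ it is itself smooth, by Lemmas~\ref{lem:seq} and~\ref{lem:mset}. The same holds for $\CYC(\cB)$, since $N_{\ge1}\le S\le\Theta N_{\ge1}$. It remains to prove the stated property for a smooth series $F$, and we may assume that $F$ is not a monomial.

Let $\ell$ be a profile, fix $n$ in the support, and set $\log\lambda=\ell(n)-\ell(n+1)-1/n$. Concavity gives $\ell(m)\le\ell(n)+(m-n)(\ell(n+1)-\ell(n))$ for every $m$. Hence, for a constant $K'$,
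\[
 f_m\lambda^m\le(m+2)^{K'}(n+2)^{K'}e^{-(m-n)/n}f_n\lambda^n.
\]
The right-hand side decays exponentially in $m$, so $\lambda$ lies inside the disk of convergence. Summing over $m$ gives $F(\lambda)\le n^{O(1)}f_n\lambda^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
We run Algorithm~\ref{alg:table} on the stable program from Proposition~\ref{prop:structure}. All terms are nonnegative and each sum has at most $n+1$ terms, so ordinary rounding contributes relative error at most $\eta/8$ to any coefficient. Together with the test on line~\ref{line:test}, this ensures that every accepted value is within a factor $1\pm\eta$ of the right-hand side of its equation, evaluated exactly at the values computed earlier. Expanding as in Lemma~\ref{lem:unfold}, we get
\[
 (1-\eta)^{2\kappa n}f_m\le\tilde f_m\le(1+\eta)^{2\kappa n}f_m.
\]
By the choice of $\eta$, every accepted value has relative error at most $2^{-b}$. In particular, it is within a factor $2$ of the truth and its exponent has $O(\log n)$ bits.

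Next we show that the test passes once $P$ is large enough. Let $F=GH$ be a product. Since $F$ is smooth, adding a suitable multiple of $\log n$ to its profile and changing to base $2$ gives a concave function $u$ such that, for $k\le2n$,
\[
 4f_k\le2^{u(k)},\qquad\text{and}\qquad 2^{u(k)}\le n^{O(1)}f_k\quad\text{if }f_k>0.
\]
The exact contribution of any tile to index $k$ is at most $4f_k$. Lemma~\ref{lem:mult}(b) therefore bounds the error reported by each tile at index $m$ by $2^{u(m)-P}$. At most $m$ tiles contribute to this index. If $f_m>0$, it follows that
\[
 e_m^F\le n^{O(1)}2^{-P}f_m,
\]
while the exact convolution of the computed factors is at least $f_m/4$. So the test passes when $P\ge\log_2(1/\eta)+O(\log n)$. If $f_m=0$, then $\tilde f_m=e^F_m=0$ by Lemma~\ref{lem:mult}(a), and the test passes as well.

The algorithm thus finishes with $P=O(b)$. One pass uses $O(n/s)$ tiles of side $s$ for each of $O(\log n)$ values of $s$, at a total cost of $O(nP\log^3(nP))$. The repetitions have $O(n\log n)$ terms in all, which can be listed together with the values of $\varphi$ by a sieve. Their cost, and that of the remaining equations, is within the same bound. Since $P$ doubles at each restart, the total is $O(nb\log^3(nb))$.
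\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
By the preceding proof, the call to \textsc{Tabulate} takes $O(n\log^4n)$ bit operations. It gives every coefficient of the canonical program up to index $n$ with relative error at most $n^{-9}$, and it identifies the zero coefficients exactly. From this table we can enclose each cumulative probability used by \textsc{Draw} in a certified interval of length $O(n^{-9})$. This takes $O(1)$ operations on $O(\log n)$-bit numbers per candidate.

For each choice, we reveal the first $\lceil9\log_2n\rceil$ bits of an independent uniform number $V\in[0,1]$. These bits decide every comparison unless $V$ is within $O(n^{-9})$ of one of the $O(n)$ thresholds. There are $O(n)$ choices, so the probability that some comparison is undecided is $O(n^{-7})$.

If this happens, we compute the canonical table exactly and resume the same run, revealing further bits of the same number $V$ as needed. The exact coefficients of index $m$ are integers of $O(n\log n)$ bits, divided by $m!$ in the labeled case. Direct evaluation of the recurrences and the rest of the run take $O(n^5)$ expected bit operations. This event therefore contributes $O(n^{-2})$ to the expected time.

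In either case, every comparison has the same outcome as it would with exact probabilities. By Proposition~\ref{prop:draw}, the output is exactly uniform, and drawing it takes $O(n\log^3n)$ expected bit operations. This bound includes the uniform permutation in the labeled case. The table is deterministic, so it can be reused for further independent samples.
\end{proof}

\subsection{Analysis of the Multiplication Subroutine}\label{sec:mult}

We finish by proving Lemma~\ref{lem:mult}, following the ideas of~\cite{vdH08,BC23}. We discard the negligible pairs $(i,j)$ and cover the remaining pairs by squares. On each square, one exponential rescaling brings both sequences into a range where fixed-point arithmetic is accurate.

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
We find the support of $c$ by convolving the indicator sequences of the two supports exactly, and we output zeros elsewhere. We may assume that neither sequence vanishes. After shifting indices, the supports of $a$ and $b$ both start at $0$, and they end at some $s_a$ and $s_b$.

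Let $\alpha$ be the least concave function on $[0,s_a]$ with $\alpha(i)\ge\lceil\log_2a_i\rceil$ whenever $a_i>0$. Define $\beta$ from $b$ in the same way. Extend both to $[0,s)$ with a slope smaller than all of their existing slopes, and pad $a$ and $b$ with zeros. Let
\[
 \gamma(k)=\max_{i+j=k}\big(\alpha(i)+\beta(j)\big),\qquad
 D(i,j)=\gamma(i+j)-\alpha(i)-\beta(j)\ge0.
\]
The increments of $\gamma$ are those of $\alpha$ and $\beta$, merged in nonincreasing order. If $i_k$ of the first $k$ increments come from $\alpha$, then $(i_k,k-i_k)$ is a maximizer. All of these quantities are computed with $O(s)$ operations on $O(P)$-bit numbers.

For $k\le s_a+s_b$, this maximizer does not use the extensions. The point $(k,\gamma(k))$ is then a convex combination of points $(i+j,\lceil\log_2a_i\rceil+\lceil\log_2b_j\rceil)$ with $a_ib_j>0$. Since $a_ib_j\le c_{i+j}$, every function $u$ as in (b) satisfies
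\begin{equation}\label{eq:hull}
 \gamma(k)\le u(k)+2\qquad(0\le k\le s_a+s_b).
\end{equation}

Put $T=P+\log_2s+5$. Split the pairs with $D(i,j)>T$ into the set $B^+$ where $i>i_{i+j}$ and the set $B^-$ where $i<i_{i+j}$. We claim that $B^+$ is closed under increasing $i$ and under decreasing $j$. Let $(i,j)\in B^+$ and $k=i+j$. Both moves preserve the inequality $i>i_{i+j}$. The increment $\alpha(i+1)-\alpha(i)$ is not among the first $k$ merged increments, so it is at most $\gamma(k+1)-\gamma(k)$. The increment $\beta(j)-\beta(j-1)$ is among them, so it is at least $\gamma(k)-\gamma(k-1)$. Neither move decreases $D$, which proves the claim. By symmetry, $B^-$ is closed under the opposite moves.

Starting from $[0,s)^2$, we discard a square if it is contained in $B^+$ or in $B^-$, keep it if it meets neither set, and otherwise split it into four. By the claim, two corners determine which case holds. Among the dyadic squares of side $r$ along one antidiagonal, at most one meets $B^+$ without being contained in it, and the same is true for $B^-$. Hence we visit $O(s/r)$ squares of side $r$. The discarded pairs contribute at most $s2^{\gamma(k)-T}$ to $c_k$.

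Kept squares of side $1$ are multiplied directly. Consider a kept square of side $r\ge2$ with lowest corner $(i_0,j_0)$. For $0\le x,y<r$, set
\[
 \bar\alpha(x)=\alpha(i_0+x)-\alpha(i_0)-\sigma x,\qquad
 \bar\beta(y)=\beta(j_0+y)-\beta(j_0)-\sigma y,
\]
where $\sigma$ is chosen so that $\bar\alpha(r-1)=0$. Concavity gives $\bar\alpha\ge0$. Since $0\le D\le T$ on the square, $\bar\alpha(x)+\bar\beta(y)$ varies by at most $T$ along each antidiagonal. Comparing $(x,0)$ with $(0,x)$ gives $|\bar\alpha(x)-\bar\beta(x)|\le T$, so $\bar\beta\ge-T$. Comparing $(x,r-1-x)$ with $(r-1,0)$ then gives $\bar\alpha\le2T$, and so $\bar\beta\le3T$.

The rescaled numbers $a_{i_0+x}2^{-\alpha(i_0)-\sigma x}$ and $b_{j_0+y}2^{-\beta(j_0)-\sigma y}$ therefore lie in $[0,2^{3T}]$. We approximate them by nonnegative fixed-point numbers with absolute error $2^{-8T}$. We convolve the approximations exactly by packing them into two integers of $O(rT)$ bits and multiplying. Each resulting coefficient has error at most $3r2^{-5T}\le2^{-4T}$. At index $k=i_0+j_0+x+y$, undoing the scaling multiplies by
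\[
 2^{\alpha(i_0)+\beta(j_0)+\sigma(x+y)}\le2^{\gamma(k)-\bar\alpha(x)-\bar\beta(y)}\le2^{\gamma(k)+T}.
\]
So each square contributes error at most $2^{\gamma(k)-3T}$, and at most $s$ kept squares contribute to index $k$. Since $c_k\le s2^{\gamma(k)}$, mantissas of $O(T)$ bits keep the error from rescaling and summing below $2^{\gamma(k)-T}$. Including the discarded pairs, the total error is at most
\[
 e_k=4s\,2^{\lceil\gamma(k)\rceil-T}.
\]
This proves (a), and~\eqref{eq:hull} gives $e_k\le32s\,2^{u(k)-T}=2^{u(k)-P}$, which is (b).

Integers of $m$ bits can be multiplied in $O(m\log m)$ bit operations~\cite{HH21}, and exponentials can be evaluated to $m$ bits in $O(m\log^2m)$ bit operations~\cite{Bre76}. A kept square of side $r$ needs $O(1)$ exponentials, $O(r)$ multiplications of $O(P)$-bit numbers for the scaling, and one multiplication of $O(rP)$-bit integers. Its cost is $O(rP\log(rP)+P\log^2P)$. Summing over the $O(s/r)$ squares of each side $r=1,2,4,\dots,s$ gives $O(sP\log^2(sP))$.
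\end{proof}

\section{Conclusion}

We have shown that exact-size uniform sampling takes quasilinear time in the bit model for every class specified by sums, products, sequences, multisets, and cycles. The proof decomposes each counting sequence into finitely many pieces with polynomial Boltzmann rejection rates. These rates then enter the running time only through their logarithms, as the precision needed to evaluate the counting recurrences.

Our results do not cover the unlabeled powerset operator, whose usual recurrence has negative terms, or the order constraints that define increasing trees. Algorithm~\ref{alg:table} certifies its output for any program, so for other positive recurrences of this form it would suffice to prove stability. Our constants may grow quickly with the length of the specification, because products of sums are expanded. Much of this expansion could be avoided if every specifiable counting sequence were smooth or eventually zero on each residue class for a suitable modulus, which we have not proved. It also remains open whether every specifiable class can be sampled in a linear number of word operations.

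\begin{thebibliography}{99}
\small

\bibitem{AD16} R.~Arratia and S.~DeSalvo. Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example. \emph{Combin. Probab. Comput.} 25, 2016.

\bibitem{BCL92} A.~D. Barbour, L.~H.~Y. Chen, and W.-L. Loh. Compound Poisson approximation for nonnegative random variables via Stein's method. \emph{Ann. Probab.} 20, 1992.

\bibitem{BBY06} J.~P. Bell, S.~N. Burris, and K.~A. Yeats. Counting rooted trees: the universal law $t(n)\sim C\rho^{-n}n^{-3/2}$. \emph{Electron. J. Combin.} 13, R63, 2006.

\bibitem{BFR17} M.~Bernstein, M.~Fahrbach, and D.~Randall. Analyzing Boltzmann samplers for Bose--Einstein condensates with Dirichlet generating functions. arXiv:1708.02266, 2017.

\bibitem{BD26} O.~Bodini and F.~Durand. Entropic sampling of exact-size context-free trees in linear time. arXiv:2612.02661, 2026.

\bibitem{Bre76} R.~P. Brent. Fast multiple-precision evaluation of elementary functions. \emph{J. ACM} 23, 1976.

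\bibitem{BC23} K.~Bringmann and A.~Cassis. Faster 0-1-knapsack via near-convex min-plus-convolution. In \emph{ESA}, 2023.

\bibitem{DZ99} A.~Denise and P.~Zimmermann. Uniform random generation of decomposable structures using floating-point arithmetic. \emph{Theoret. Comput. Sci.} 218, 1999.

\bibitem{Dev12} L.~Devroye. Simulating size-constrained Galton--Watson trees. \emph{SIAM J. Comput.} 41, 2012.

\bibitem{Drm97} M.~Drmota. Systems of functional equations. \emph{Random Structures Algorithms} 10, 1997.

\bibitem{DFLS04} P.~Duchon, P.~Flajolet, G.~Louchard, and G.~Schaeffer. Boltzmann samplers for the random generation of combinatorial structures. \emph{Combin. Probab. Comput.} 13, 2004.

\bibitem{FJ25} W.~Feng and C.~Jin. Approximately counting knapsack solutions in subquadratic time. In \emph{SODA}, 2025. arXiv:2410.22267.

\bibitem{FS74} M.~J. Fischer and L.~J. Stockmeyer. Fast on-line integer multiplication. \emph{J. Comput. System Sci.} 9, 1974.

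\bibitem{FFP07} P.~Flajolet, \'E.~Fusy, and C.~Pivoteau. Boltzmann sampling of unlabelled structures. In \emph{ANALCO}, 2007.

\bibitem{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{FZV94} P.~Flajolet, P.~Zimmermann, and B.~Van Cutsem. A calculus for the random generation of labelled combinatorial structures. \emph{Theoret. Comput. Sci.} 132, 1994.

\bibitem{FP26} \'E.~Fusy and C.~Pivoteau. Leap generators for composition schemes. arXiv:2605.06471, 2026.

\bibitem{GS12} B.~L. Granovsky and D.~Stark. A Meinardus theorem with multiple singularities. \emph{Comm. Math. Phys.} 314, 2012.

\bibitem{HH21} D.~Harvey and J.~van der Hoeven. Integer multiplication in time $O(n\log n)$. \emph{Ann. of Math.} 193, 2021.

\bibitem{vdH02} J.~van der Hoeven. Relax, but don't be too lazy. \emph{J. Symbolic Comput.} 34, 2002.

\bibitem{vdH08} J.~van der Hoeven. Making fast multiplication of polynomials numerically stable. Technical report, Universit\'e Paris-Sud, 2008.

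\bibitem{NN93} C.~T. Ng and K.~Nikodem. On approximately convex functions. \emph{Proc. Amer. Math. Soc.} 118, 1993.

\bibitem{NW78} A.~Nijenhuis and H.~S. Wilf. \emph{Combinatorial Algorithms}. Academic Press, second edition, 1978.

\bibitem{PRS23} K.~Panagiotou, L.~Ramzews, and B.~Stufler. Exact-size sampling of enriched trees in linear time. \emph{SIAM J. Comput.} 52, 2023.

\bibitem{PSS12} C.~Pivoteau, B.~Salvy, and M.~Soria. Algorithms for combinatorial structures: well-founded systems and Newton iterations. \emph{J. Combin. Theory Ser. A} 119, 2012.

\bibitem{Spo21} A.~Sportiello. Boltzmann sampling of irreducible context-free structures in linear time. Preprint, 2021.

\end{thebibliography}

\end{document}
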